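\documentclass{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.}\ }

\begin{document}

\title{Boson stars from a gauge condensate have a finite mass spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static spherically symmetric stars made of the two scalar fields that model an SU(3) gauge condensate are studied analytically. We prove that for every gravitational coupling $\kappa>0$, however small, a fixed Lagrangian with a massive Minkowski vacuum admits only finitely many values of the ADM mass. When a lower vacuum exists, the largest number of nodes is of exact order $\kappa^{-1/2}$. If instead the two mass parameters are treated as eigenvalues, a star exists for all positive central values, every $\kappa>0$ and every number of nodes, if and only if the self-couplings satisfy $\lambda_1\lambda_2<1$.
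\end{abstract}

\maketitle

\section{Introduction}

Particle-like solutions of gravitating field theories often come in infinite sequences labelled by a number of nodes. The best known sequence was found by Bartnik and McKinnon \cite{BK} in Einstein--Yang--Mills theory, and its existence was proved in Refs.~\cite{SW,BFM}. Infinite sequences are also known to exist for mini-boson stars \cite{BW} and for a real scalar field in flat space \cite{BL}.

In Ref.~\cite{DMM} Dzhunushaliev, Myrzakulov and Myrzakulov proposed a quantum counterpart of the Bartnik--McKinnon particle, in which the SU(3) condensate is represented by two real scalar fields. They fixed the central values of the fields, regarded two masses in the potential as eigenvalues, and computed one nodeless solution.

In Ref.~\cite{phantom} similar eigenvalue problems were solved numerically for phantom fields. In Ref.~\cite{higher} a numerical search with ordinary fields and different data gave no solution.

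In Refs.~\cite{NS,AGS,CL} solitons of one gravitating real field were constructed numerically, and those of Refs.~\cite{NS,AGS} were found to be unstable.

In the related problem of O(4)-symmetric vacuum decay, gravity can suppress the bounce altogether \cite{CDL}. At the threshold the bounce becomes a planar domain wall \cite{MPW}. Gravity also limits the number of oscillating bounces in the one-field examples of Refs.~\cite{HW,LLLO}.

We know of no existence proof for the stars of Ref.~\cite{DMM}, and of no theorem on the size of their spectrum. Here we solve their eigenvalue problem for all central values, all couplings and all node numbers. We then show that the analogy with the Bartnik--McKinnon sequence has a definite limit. Once the Lagrangian is fixed, the mass spectrum is finite, and the number of node classes grows like $\kappa^{-1/2}$ as gravity is switched off. No numerical input is used.

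\section{Initial equations}

We write the metric in terms of the proper radial distance $\ell$,
\begin{equation}
ds^2=u(\ell)^2dt^2-d\ell^2-r(\ell)^2d\Omega^2 .
\end{equation}
The fields $\Phi=(\phi,\chi)$ have canonical kinetic terms and the potential
\begin{equation}\label{V}
V=\frac{\lambda_1}{4}(\phi^2-m_1^2)^2+\frac{\lambda_2}{4}\chi^2(\chi^2-2m_2^2)+\frac12\phi^2\chi^2 ,
\qquad \lambda_i,m_i>0 .
\end{equation}
The coupling is $\kappa=8\pi G>0$. The dimensionless equations integrated in Ref.~\cite{DMM} correspond to \eqref{V} with $\kappa=1/2$. Put
\begin{gather*}
\alpha=\lambda_1m_1^2,\qquad \beta=\lambda_2m_2^2,\qquad \mu^2=m_1^2-\beta,\qquad
g=\lambda_1^{-1}-\lambda_2,\qquad D=\tfrac14(\lambda_2m_2^4-\lambda_1m_1^4),\\
x=\phi^2-m_1^2,\qquad U=\beta-\phi^2-\lambda_2\chi^2 .
\end{gather*}
A priori $\mu^2$ may have either sign. The potential has two useful forms,
\begin{equation}\label{forms}
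V=\frac{\lambda_1}{4}\Big(x+\frac{\chi^2}{\lambda_1}\Big)^2+\frac{\mu^2}{2}\chi^2-\frac g4\chi^4
 =\frac{\lambda_1}{4}x^2-\frac12U\chi^2-\frac{\lambda_2}{4}\chi^4 .
\end{equation}
Let $F=(m_1,0)$ and $T=(0,m_2)$, so that $V(F)=0$ and $V(T)=-D$. At a critical point off the axes, \eqref{forms} gives $V=g\chi^4/4$. Hence, \emph{for $g>0$, the only critical points with $V\le0$ are $\pm F$ and, if $D\ge0$, the global minima $\pm T$.} If $\mu^2>0$, then $F$ is a nondegenerate minimum. If also $D>0$, then $g>0$ and $m_2^2>\alpha$, so $T$ is a nondegenerate minimum as well.

A prime denotes $d/d\ell$. Define
\[
P=\Phi',\quad E=\tfrac12|P|^2-V,\quad a=\frac{r'}{r},\quad b=\frac{u'}{u},\quad
\theta=2a+b,\quad z=a-b,\quad J=ur^2 .
\]
With $\Delta f=f''+\theta f'=J^{-1}(Jf')'$, the scalar and Einstein equations are
\begin{gather}
\Delta\phi=(\chi^2+\lambda_1x)\phi,\qquad \Delta\chi=-U\chi, \label{scalar}\\
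a^2+2ab=r^{-2}+\kappa E,\qquad a'+\theta a=r^{-2}-\kappa V,\qquad b'+\theta b=-\kappa V. \label{einstein}
\end{gather}
They imply
\begin{gather}
(Jz)'=u,\qquad (Jb)'=-\kappa JV,\qquad \Big(\frac{r'}{u}\Big)'=-\frac{\kappa r}{2u}|P|^2, \label{ids}\\
E'=-\theta|P|^2,\qquad \theta^2=3\kappa E+3r^{-2}+z^2 . \label{energy}
\end{gather}
The first identity in \eqref{ids} is the one used by Bronnikov \cite{Bron} to restrict global structure.

A \emph{star} is a regular solution on $0\le\ell<\infty$, with nonconstant $\Phi$ and $u,r>0$ for $\ell>0$, that satisfies the boundary conditions
\begin{gather}
r(0)=0,\quad r'(0)=1,\quad u(0)>0,\quad u'(0)=0,\quad \Phi(0)=\Phi_0=(\phi_0,\chi_0),\quad P(0)=0,\\
\Phi\to F,\qquad P\to0,\qquad r'\to1,\qquad u\to1\qquad(\ell\to\infty).
\end{gather}
A \emph{node} is a zero of $\chi$. The ADM mass, in geometric units, is $M=\lim_{\ell\to\infty}m$, where $m=r(1-r'^2)/2$.

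\section{Analytical investigation}

\begin{theorem}\label{t1}
Fix $\kappa,\lambda_i,m_i>0$ with $\mu^2>0$.

(i) Stars can exist only if $D>0$. The number $k$ of nodes of a star satisfies
\begin{equation}\label{bound}
k+1\le\frac{5}{\lambda_1\mu^3}\sqrt{\frac{|V(\Phi_0)|}{3\kappa}}\le\frac{5}{\lambda_1\mu^3}\sqrt{\frac{D}{3\kappa}} .
\end{equation}

(ii) The central values of all stars form a compact set, and their masses form a finite set.
\end{theorem}

\begin{theorem}\label{t2}
Fix $\lambda_i,m_i>0$ with $\mu^2>0$ and $D>0$. There is $c_0>0$, depending only on these parameters, such that a star with $\phi>0$ and exactly $k$ nodes exists whenever $(k+1)\sqrt\kappa\le c_0$.
\end{theorem}

\begin{theorem}\label{t3}
Let $\kappa,\lambda_1,\lambda_2,\phi_0,\chi_0>0$, and let $k\ge0$ be an integer. There exist $m_1,m_2>0$ and a star with central values $(\phi_0,\chi_0)$, with $\phi>0$ and exactly $k$ nodes, if and only if $\lambda_1\lambda_2<1$. The eigenvalues constructed below satisfy
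\begin{equation}\label{eig}
\phi_0^2\le m_1^2<\phi_0^2+\frac{2\chi_0^2}{\lambda_1},\qquad
0<\mu^6\le\frac{25\,g\,\chi_0^4}{12\,\lambda_1^2\,\kappa\,(k+1)^2}.
\end{equation}
\end{theorem}

Besides elementary theory of differential equations and the analytic implicit function theorem, we use three known facts.

(A) Let $B$ be a rectangle and let $f:B\times[t_0,t_1]\to\mathbb R^2$ be continuous. Suppose that, for $i=1,2$ and all $t$, $f_i\le0$ on one side of $B$ normal to the $i$th axis and $f_i\ge0$ on the opposite side. Then $f(\cdot,t)$ has a zero for each $t$ (Poincar\'e--Miranda). Moreover, a connected set of zeros meets both $t=t_0$ and $t=t_1$. This is Browder's theorem \cite{Browder} applied, after orienting the signs, to the projection of $y-f(y,t)$ onto $B$.

(B) If $f$ is real analytic near $y_*$, there are $\nu\in(0,1)$ and $C$ such that $|f(y)-f(y_*)|^\nu\le C|df(y)|$ near $y_*$ \cite{Loj}.

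(C) At an equilibrium of an analytic vector field, the trajectories that converge exponentially in forward time form a local analytic manifold, tangent to the stable subspace. This holds also in the presence of a zero eigenvalue \cite{CFL}, and likewise in backward time.

The letters $c,C$ denote positive constants that may change from line to line.

\step{1}{Reduction to a global initial value problem}
For a star, the first identity in \eqref{ids} gives $rz\to1$ at infinity, so $r\theta=3r'-rz\to2$. Suppose $\theta$ had a last zero. Beyond it $E$ decreases to $0$, so $E\ge0$ at that zero, which contradicts the formula for $\theta^2$. Thus $\theta>0$ and $E\ge0$ everywhere. The maximum principle applied to \eqref{scalar} gives
\[
\Phi\in Q=[-m_1,m_1]\times[-m_2,m_2].
\]

This suggests an auxiliary system. Fix $K>0$, put $\hat E=\min\{\max\{E,0\},K\}$ and $H=(\kappa\hat E/3)^{1/2}$, and determine the geometry from
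\begin{equation}\label{aux}
\theta=\sqrt{9H^2+3r^{-2}+z^2},\qquad z'+\theta z=r^{-2},\qquad r'=\frac r3(\theta+z),\qquad \frac{u'}{u}=\frac{\theta-2z}{3}.
\end{equation}
In the coefficients $\chi^2+\lambda_1x$ and $U$ of \eqref{scalar}, replace $\phi^2$ by $\min\{\phi^2,m_1^2\}$ and $\chi^2$ by $\min\{\chi^2,m_2^2\}$. Call the resulting right-hand side $\mathcal F(\Phi)$. In terms of $w=rz$ and $\Theta=r\theta$,
\[
r\frac{dw}{dr}=\frac{3+w^2-2w\Theta}{\Theta+w},\qquad
r\frac{dP}{dr}=\frac{3(r\mathcal F-\Theta P)}{\Theta+w},\qquad
\frac{d\Phi}{dr}=\frac{3P}{\Theta+w}.
\]
At $r=0$ we impose $w=1$, $P=0$, $\Phi=\Phi_0$. The first two right-hand sides then have linear parts $-(w-1)$ and $-2P$ in $(w,P)$. So the integrated equations define a contraction for small $r$. This gives a unique local solution, continuous in $\Phi_0$, $\alpha$ and $\beta\ge0$.

Since $\Theta^2\ge3+w^2$, the first equation preserves $0<w\le1$. Therefore
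\begin{equation}\label{geo}
\frac1{\sqrt3}\le r'\le rH+1,\qquad b\ge0,\qquad
0<\delta:=\theta-3H\le\min\Big\{\frac2r,\frac{2}{3Hr^2}\Big\}.
\end{equation}
As $H$ is bounded and $\mathcal F$ grows at most linearly, the solution is global. Near the centre, $w=1+O(r^2)$ and $\theta=2/\ell+O(\ell)$, with constants depending only on $\kappa K$.

By an \emph{orbit} we mean a solution of the auxiliary system, on $[0,L]$ or on $[0,\infty)$, with $\Phi\in Q$ and $E\ge0$. An orbit satisfies \eqref{scalar} and $E'=-\theta|P|^2$. Where $E\le K$, differentiating \eqref{aux} gives $\theta'=-\frac32\kappa|P|^2-r^{-2}-z^2$, and \eqref{einstein} follows. Every star is an orbit if $K\ge E(0)$, and it is determined by $\Phi_0$.

\step{2}{Behaviour at infinity}
On a nonconstant orbit, $E>0$ except possibly at the right endpoint. Otherwise $P$ would vanish on an interval. In particular $V(\Phi_0)=-E(0)<0$. Where $0<E\le K$,
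\begin{equation}\label{budget}
-H'=\frac{\kappa\theta}{6H}|P|^2\ge\frac\kappa2|P|^2,
\qquad\text{hence}\qquad \int_{\ell}^{L}|P|^2\le\frac2\kappa H(\ell).
\end{equation}
This is the static counterpart of the tension bound for bounces \cite{CDL,MPW}.

\begin{lemma}\label{l1}
Let $g>0$, and consider a nonconstant orbit.

(a) If $L=\infty$, then $(\Phi,P,E)\to(\pm F,0,0)$.

(b) Let $\mu^2>0$. For each small $\rho$ there is $\eta>0$ with the following property. If $\ell_1\ge1$, $|\Phi(\ell_1)-F|<\rho/2$ and $E(\ell_1)<\eta$, then $|\Phi-F|<\rho$ for all $\ell\ge\ell_1$. If also $L=\infty$, then for some $\gamma>0$
\begin{equation}\label{decay}
|\Phi-F|+|P|+H\le Ce^{-\gamma(\ell-\ell_1)},\qquad r\le C\big(r(\ell_1)+\ell-\ell_1\big).
\end{equation}
The constants are independent of the orbit and locally uniform in the parameters. The same holds at $-F$.

(c) If $\mu^2>0$, $E(0)\le K$ and $\Phi\to F$, then the orbit is a star after a rescaling of $t$, and $M$ is finite.
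\end{lemma}

\begin{proof}
(a) We have $\int|P|^2<\infty$. If $E(\infty)=0$ this is \eqref{budget}, and otherwise it follows from $\theta\ge c$. Since $P'$ is bounded, $P\to0$. The equation $P'=\nabla V-\theta P$ then shows that every limit point of $\Phi$ is critical. The critical points are isolated, so $\Phi$ converges to one of them, $\Phi_\infty$. It satisfies $V(\Phi_0)<V(\Phi_\infty)=-E(\infty)\le0$, so it is $\pm F$.

(b) Near $F$ we have $|P|^2\ge2V\ge c|\Phi-F|^2$. Crossing the annulus $\rho/2\le|\Phi-F|\le\rho$ therefore requires $\int|P|^2\ge c\rho^2$. For small $\eta$ this is excluded by \eqref{budget}.

Inside the ball, $\xi=|\Phi-F|^2$ obeys $\Delta\xi\ge4\gamma^2\xi$ for some $\gamma>0$. Since $\theta>0$, the maximum principle gives $\xi\le\xi(\ell_1)e^{-2\gamma(\ell-\ell_1)}$. Interpolation in \eqref{scalar} on unit intervals gives the decay of $P$, and $H\le C|P|$ because $V\ge0$. The bound on $r$ follows from \eqref{geo}.

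(c) For large $\ell$ the function $Jb\ge0$ decreases, by \eqref{ids}. Hence $u'=Jb/r^2$ is integrable, and we may normalize $u(\infty)=1$. The constraint in \eqref{einstein} reads $m=r^2r'b-\kappa r^3E/2$. Together with \eqref{decay} it gives $r'\to1$ and $m\to\lim Jb$.
\end{proof}

\step{3}{Proof of Theorem \ref{t1}(i)}
Since $V(\Phi_0)<0$ and $\mu^2>0$, Eq.~\eqref{forms} gives $g>0$ and $\chi_0\ne0$. Also $D\ge|V(\Phi_0)|>0$. We claim that each maximal interval $I$ on which $\chi\neq0$ satisfies
\begin{equation}\label{cost}
\int_I|P|^2\ge\tfrac25\lambda_1\mu^3 .
\end{equation}
Summing over these intervals and using \eqref{budget} at $\ell=0$ then gives \eqref{bound}. We may assume $\chi>0$ on $I$.

Suppose first that $\chi^2$ reaches $\lambda_1\mu^2$ on $I$. By \eqref{forms}, $|P|^2\ge2V\ge\mu^2\chi^2-\chi^4/(2\lambda_1)$. Since $\chi$ afterwards descends to $0$, possibly at infinity,
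\[
\int_I|P|^2\ge\int_I|P||\chi'|\ge\int_0^{\sqrt{\lambda_1}\mu}s\sqrt{\mu^2-\frac{s^2}{2\lambda_1}}\,ds
=\tfrac23(1-2^{-3/2})\lambda_1\mu^3>\tfrac25\lambda_1\mu^3 .
\]

Suppose next that $\chi^2<\lambda_1\mu^2$ on $I$. Using $x+\mu^2\ge-x^2/(4\mu^2)$, we get
\[
|P|^2\ge2V\ge\tfrac12\lambda_1x^2+(x+\mu^2)\chi^2\ge\tfrac14\lambda_1x^2 .
\]
The function $y=-\chi'/\chi$ satisfies
\begin{equation}\label{ric}
y'=y^2-\theta y+U,\qquad U\le|x|-\mu^2 .
\end{equation}
It vanishes at the maximum of $\chi$. If $I$ ends at a node, then $y\to+\infty$ there. If $I$ is unbounded, then $U\to-\mu^2$, so $\Delta\chi>0$ and hence $y>0$ for large $\ell$. In that case $\limsup y\ge\mu$, since otherwise \eqref{ric} would give $y'\le-c$.

So $y$ passes upwards through all of $(0,\mu)$. Where $0<y<\mu$ and $y'>0$,
\[
x^2\ge(y'+\mu^2-y^2)^2\ge4y'(\mu^2-y^2).
\]
Hence $\int_Ix^2\ge8\mu^3/3$, a one-sided form of Keller's inequality \cite{Keller}. This gives $\int_I|P|^2\ge\frac23\lambda_1\mu^3$ and proves \eqref{cost}.

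\step{4}{Shooting on a finite interval}
Fix $k$ and $L\ge1$, and solve the auxiliary system with $\phi_0\ge0$ and $\chi_0>0$. Let $L_*$ be the first zero of $\phi$ in $[0,L]$, or $L$ if there is none. Let $\vartheta$ be the continuous angle with $\tan\vartheta=\chi/\chi'$ and $\vartheta(0)=\pi/2$. It crosses multiples of $\pi$ only upwards. Set
\[
f_1=\phi(L_*)-m_1,\qquad f_2=\vartheta(L)-(k+1)\pi .
\]
Both are continuous in $(\Phi_0,\alpha,\beta)$. For $f_1$ this holds because the zeros of $\phi$ are simple when $\phi_0>0$, and $\phi\to0$ uniformly as $\phi_0\to0$.

At a common zero of $f_1$ and $f_2$ we have $\phi>0$ and $\Phi(L)=F$, and $\chi$ has exactly $k$ zeros in $(0,L)$. Where $\phi\ge m_1$ the auxiliary equation gives $\Delta\phi\ge0$, so $\phi$ cannot exceed $m_1$ and come back. Similarly $|\chi|\le m_2$. Thus $\Phi\in Q$, and $E\ge E(L)=|P(L)|^2/2>0$. We call such an orbit an \emph{$(L,k)$-orbit}.

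We need the following signs, valid for $0\le\alpha,\beta\le\Lambda$:
\begin{equation}\label{signs}
\begin{aligned}
&f_1\ge0\ \text{ if }\phi_0=m_1, &\qquad& f_1<0\ \text{ if }\phi_0=0\text{ or }\alpha=\Lambda,\\
&f_2<0\ \text{ if }\beta=0, && f_2>0\ \text{ if }\beta=\Lambda .
\end{aligned}
\end{equation}
Here $\Lambda$ is large. It depends on $k$, $\kappa K$, $\lambda_i$ and an upper bound for $|\Phi_0|$, but not on $L$.

The statements not involving $\Lambda$ are immediate from the auxiliary equations. For the others, use the variable $s=\sqrt\Lambda\,\ell$. The rescaled coefficients are bounded, so $\phi/\phi_0$ and $\chi/\chi_0$ are bounded for bounded $s$. As $\Lambda\to\infty$, the nonlinear terms tend to zero and the friction tends to $2/s$. Along subsequences, $\phi/\phi_0$ and $\chi/\chi_0$ therefore converge locally in $C^1$ to $\sin(ps)/(ps)$, with $p^2=\lim\alpha/\Lambda$ and $p^2=\lim\beta/\Lambda$ respectively. So $\phi$ has a zero in $(0,1)$ if $\alpha=\Lambda$, and $\chi$ has more than $k+1$ zeros there if $\beta=\Lambda$.

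\step{5}{The limit $L\to\infty$ and the proof of Theorem \ref{t3}}

\begin{lemma}\label{l2}
Let $g>0$. Consider $(L_n,k)$-orbits with $L_n\to\infty$ whose data $(\Phi_0,\alpha,\beta)$ converge. Suppose the limit data satisfy $\phi_0,\chi_0>0$ and $\chi_0^4\le4\lambda_1K$. Then the limit has $\mu^2>0$ and is a star with $\phi>0$ and exactly $k$ nodes.
\end{lemma}

\begin{proof}
The limit is an orbit on $[0,\infty)$. It is nonconstant, because $\Phi_0$ is off the axes and $V(\Phi_0)\le0$. Zeros of either field are simple. Hence $\phi>0$, and $\chi$ has at most $k$ zeros. By Lemma \ref{l1}(a), $\Phi\to F$ and $E\to0$. In particular \eqref{ids} holds for large $\ell$.

Suppose that $\mu^2\le0$. We first show that
\begin{equation}\label{Ulow}
U\ge c\chi^2\quad\text{for large }\ell .
\end{equation}
This is clear if $\mu^2<0$. If $\mu^2=0$, put $\psi=c\chi^2-U$ and $\tilde\lambda=\lambda_2+c$. Then \eqref{scalar} gives
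\[
\tfrac12\Delta\psi\ge(\lambda_1\phi^2+\tilde\lambda\chi^2)\psi
+\chi^2\big[(1-\lambda_1\tilde\lambda)\phi^2-c\tilde\lambda\chi^2\big].
\]
Since $\inf\phi>0$ and $\lambda_1\lambda_2<1$, the square bracket is nonnegative for small $c$. As $\psi\to0$, the maximum principle gives $\psi\le0$, which is \eqref{Ulow}.

We now work at large $\ell$, where we may assume $\chi>0$. The function $S=-J\chi'$ satisfies $S'=JU\chi>0$. It is eventually positive, because $\chi\to0$. By \eqref{forms} and \eqref{Ulow}, $-V\le CU\chi^2$. So \eqref{ids} gives $(Jb)'\le CS'$, and therefore $0\le b\le-C\chi'$.

Thus $u$ is bounded above and below. Since $r'/u$ is nonincreasing, $r'$ is bounded, and $c\ell^2\le J\le C\ell^2$. It follows that
\[
\chi=\int_\ell^\infty\frac SJ\ge\frac{cS}{\ell},\qquad S'\ge cJ\chi^3\ge\frac c\ell .
\]
Hence $S\to\infty$, and $JU\ge cS^2\to\infty$. Compare $(J\chi')'+JU\chi=0$ with the Euler equation $(C\ell^2v')'+Av=0$, which is oscillatory for $A>C/4$. Sturm's theorem shows that $\chi$ has infinitely many zeros, a contradiction.

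So $\mu^2>0$, and $E(0)\le g\chi_0^4/4<K$ by \eqref{forms}. The limit is a star by Lemma \ref{l1}(c).

It remains to show that no node escapes to infinity. Take $\ell_1$ large. By Lemma \ref{l1}(b), for large $n$ the $n$th orbit stays on $[\ell_1,L_n]$ in a ball about $F$ where $U<0$. There $\chi_n$ cannot vanish twice, and $\chi_n(L_n)=0$. So its $k$ nodes lie in $(0,\ell_1)$. They converge to $k$ distinct nodes of the limit, because the convergence is $C^1$ and the limiting zeros are simple.
\end{proof}

Let $\lambda_1\lambda_2<1$ and take $K=\chi_0^4/(4\lambda_1)$. By \eqref{signs}, fact (A) applies on the rectangle $(\alpha,\beta)\in[\lambda_1\phi_0^2,\Lambda]\times[0,\Lambda]$. It gives an $(L,k)$-orbit for every $L\ge1$, and Lemma \ref{l2} gives the star.

The inequality $V(\Phi_0)<0$ implies $\lambda_1x^2+2x\chi_0^2<0$ at the centre, which is the first bound in \eqref{eig}. The second follows from \eqref{bound} and $|V(\Phi_0)|\le g\chi_0^4/4$.

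Conversely, let $\lambda_1\lambda_2\ge1$ and suppose a star exists. Then $V(\Phi_0)<0$ and \eqref{forms} force $\mu^2<0$. Since $\theta\to0$, Eq.~\eqref{ric} gives $y'\ge y^2/2+c$ for large $\ell$. So $y$ blows up repeatedly and there are infinitely many nodes. This proves Theorem \ref{t3}.

\step{6}{Positive solutions without friction}
For Theorem \ref{t2} we must show that a large loss of $E$ at weak coupling forces many nodes. This rests on the next lemma.

\begin{lemma}\label{l3}
Let $g>0$, and let $\Phi:\mathbb R\to[0,m_1]\times[0,m_2]$ solve $\Phi''=\nabla V$. Then either $\Phi\equiv T$, or the conserved quantity $E$ is nonpositive.
\end{lemma}

\begin{proof}
If one component vanishes somewhere, it vanishes identically. The other is then bounded and concave, hence constant, and the claim follows. So assume $\phi,\chi>0$.

We first show that at each point either $\Phi'=0$ or $\phi'\chi'<0$. If not, translate and reflect so that $\phi'(0),\chi'(0)\ge0$, not both zero. Put $\tilde\Phi(s)=\Phi(-s)$ and
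\[
v_1=\phi/\tilde\phi-1,\quad v_2=\chi/\tilde\chi-1,\quad
A_1=\phi'\tilde\phi-\phi\tilde\phi',\quad A_2=\chi'\tilde\chi-\chi\tilde\chi' .
\]
Then $v_1'=A_1/\tilde\phi^2$, $v_2'=A_2/\tilde\chi^2$, and
\[
A_1'=\phi\tilde\phi\big[\lambda_1(\phi^2-\tilde\phi^2)+\chi^2-\tilde\chi^2\big],\qquad
A_2'=\chi\tilde\chi\big[\phi^2-\tilde\phi^2+\lambda_2(\chi^2-\tilde\chi^2)\big].
\]
The differences of squares are positive multiples of $v_1$ and $v_2$. So $(v_1,v_2,A_1,A_2)$ solves a linear system with nonnegative coefficients and nonnegative initial data. Hence $A_1$ and $A_2$ are nondecreasing for $s\ge0$.

If $A_1(0)>0$, then $(\tilde\phi/\phi)'\le-A_1(0)/m_1^2$, and $\tilde\phi$ becomes negative. The case $A_2(0)>0$ is the same. This contradiction proves the alternative.

Now pass to a limit of translates, with the same $E$, in which $\phi$ attains its supremum at $0$. If $\chi\equiv0$ in the limit, then $E\le0$ as above. Otherwise the alternative gives $\Phi'(0)=0$.

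We have $\phi''(0)\le0$. Also $\chi''(0)\ge0$, since otherwise $\chi'<0$ and $\phi'>0$ just to the right of $0$. So $\lambda_1x\le-\chi^2$ and $U\le0$ at $0$. The second form in \eqref{forms} now gives $E=-V\le-g\chi^4/4\le0$.
\end{proof}

\step{7}{Proof of Theorem \ref{t2}}
Let $\beta_*$ and $D_*$ be the given values of $\beta$ and $D$. We keep $\lambda_1,\lambda_2,m_1$ fixed and let $\beta$ vary. Note that $D\ge D_*$ when $\beta\ge\beta_*$. Put $\chi_+=m_1/\sqrt{\lambda_2}$ and $K=\chi_+^4/(4\lambda_1)$.

There are $\tau,\theta_0>0$, independent of $\kappa$ and $k$, with the following property. For $\beta\in[\beta_*,m_1^2]$, no solution of \eqref{scalar} in $Q$ can satisfy all of
\[
\phi>0,\qquad \chi\ne0,\qquad 0\le\theta\le\theta_0,\qquad D_*/4\le E\le D_*/2
\]
on an interval of length $\tau$. Indeed, otherwise we could let $\tau\to\infty$ and $\theta_0\to0$, and a limit of translates would contradict Lemma \ref{l3}.

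\emph{Claim.} If $(k+1)\sqrt\kappa\le c_0$ with $c_0$ small, there is $\epsilon\in(0,m_1/2)$ such that no $k$-node star with $\phi>0$ and $\beta\in[\beta_*,m_1^2)$ has $\phi_0=\epsilon$.

Otherwise there is a sequence of such stars with $\phi_0\to0$. A subsequence converges to an orbit with $\phi\equiv0$. By Lemma \ref{l1}(a) this orbit is constant, so it equals $\pm T$ and has $E\ge D_*$. Hence the interval $I_n$ on which $D_*/4\le E_n\le D_*/2$ moves off to infinity.

By \eqref{geo}, $\theta\le2\sqrt{\kappa D_*}$ on $I_n$ for large $n$. This is at most $\theta_0$ if $c_0$ is small, and then $|I_n|\le(k+1)\tau$. On $I_n$ we also have $|P|^2=2(E+V)\le C_0$, with $C_0$ independent of $\kappa$ and $k$. Therefore
\[
\frac{D_*}4=\int_{I_n}\theta|P|^2\le2C_0\tau\sqrt{D_*}\,(k+1)\sqrt\kappa .
\]
This fails for small $c_0$, and the claim follows.

Now apply (A) on the rectangle $(\phi_0,\beta)\in[0,m_1]\times[0,\Lambda]$, with the parameter $\chi_0\in[\chi_-,\chi_+]$. By \eqref{signs} we get a connected set of $(L,k)$-orbits joining $\chi_0=\chi_-$ to $\chi_0=\chi_+$. On this set consider
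\[
\mathcal G=\min\{\beta-\beta_*,\ \phi_0-\epsilon\}.
\]

At $\chi_0=\chi_-$, the inequality $V(\Phi_0)<0$ gives $\mu^2<g\chi_-^2/2$ and $\lambda_1x^2<2\Lambda\chi_-^2$ at the centre. So $\mathcal G>0$ there if $\chi_-$ is small, independently of $L$.

At $\chi_0=\chi_+$, the inequality $\chi_0\le m_2$ gives $\beta\ge m_1^2$. By Lemma \ref{l2}, such orbits must have $\phi_0<\epsilon$ once $L$ is large. So $\mathcal G<0$ there.

Hence for all large $L$ there is an $(L,k)$-orbit with $\mathcal G=0$. Lemma \ref{l2} gives a $k$-node star with $\phi>0$, $\mathcal G=0$ and $\beta_*\le\beta<m_1^2$. The claim excludes $\phi_0=\epsilon$, so $\beta=\beta_*$. This proves Theorem \ref{t2}.

\step{8}{Compactness of the set of stars}
Fix all parameters as in Theorem \ref{t1}, with $D>0$, and take $K>D$. Let $\Phi_n$ be stars whose central values converge. If the limiting orbit is nonconstant, it is a star by Lemma \ref{l1}; part (b) excludes the limit $-F$. It cannot be the constant $\pm F$, since $V(\Phi_n(0))<0$. By symmetry, it remains to exclude
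\[
\Phi_n(0)\to T .
\]
Such stars would be large bubbles of the lower vacuum, bounded by an almost planar wall. Exactly planar walls may exist at special couplings. We show that stars of the \emph{same} coupling cannot accumulate at them.

\emph{(1) The planar system.} Setting $\delta=0$ gives the analytic system
\begin{equation}\label{planar}
\Phi'=P,\qquad P'=\nabla V-3HP,\qquad H'=-\tfrac\kappa2|P|^2
\end{equation}
for $X=(\Phi,P,H)\in\mathbb R^5$. It conserves $\mathcal C=3H^2-\kappa E$. Put $H_T=(\kappa D/3)^{1/2}$. Each of the equilibria $(T,0,H_T)$ and $(F,0,0)$ has two positive eigenvalues, two negative ones and one zero.

Let $\mathcal W^u$ be the unstable manifold of the first equilibrium and $\mathcal W^s$ the stable manifold of the second, as in (C). They are analytic surfaces in $\{\mathcal C=0\}$, and near the equilibria they are graphs over $\Phi$.

The Lie derivative of the form $\omega=dH+\frac\kappa2P\cdot d\Phi$ along \eqref{planar} is $-3H\omega+\frac12d\mathcal C$. Thus a tangent vector $v(s)$ to either surface, carried by the flow, satisfies
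\[
\omega(v(s))=\omega(v(0))\exp\Big(-3\int_0^sH\Big).
\]
As the equilibrium is approached, $v(s)\to0$, while the exponential stays bounded away from zero. So $\omega=0$ on both surfaces. The two graphs therefore have the familiar superpotential form \cite{FNSS}
\begin{equation}\label{HJ}
H=W(\Phi),\qquad P=-\frac2\kappa\nabla W,\qquad V=\frac2{\kappa^2}|\nabla W|^2-\frac3\kappa W^2 .
\end{equation}
Here $W=W_T$ or $W=W_F$ is analytic. The function $W_T$ has a nondegenerate maximum $H_T$ at $T$, and $W_F$ has a nondegenerate minimum $0$ at $F$.

For either choice of $W$, measure the deviation from the graph by
\[
Y=P+\frac2\kappa\nabla W,\qquad Z=H-W .
\]
Along a star, \eqref{scalar}, \eqref{budget} and \eqref{HJ} give
\begin{align}
3(H+W)Z&=\kappa P\cdot Y-\tfrac\kappa2|Y|^2, \label{alg}\\
Y'&=\big(\tfrac2\kappa\nabla^2W-3W\big)Y-(\delta+3Z)P, \label{Y}\\
Z'&=-\tfrac32(H+W)Z-\tfrac\kappa4|Y|^2-\frac\delta\theta|H'| . \label{Z}
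\end{align}

\emph{(2) The interior.} Take $W=W_T$ and fix a small $\rho$. Let $\ell_n$ be the first point where $|\Phi_n-T|=\rho$, and put $R_n=r(\ell_n)$. By continuous dependence, $\ell_n\to\infty$, so $R_n\to\infty$.

On $[0,\ell_n]$ we have $-V\le E\le D$. Hence $|P|+|Y|\le C\rho$ and $H_T/2\le H\le H_T$. By \eqref{alg}, $|Z|\le C\rho|Y|$. For small $\rho$, Eqs.~\eqref{Y} and \eqref{geo} then give
\[
|Y|'\le-\tfrac{13}5H_T|Y|+Cr^{-2}.
\]
Beyond a fixed value of $\ell$, Eq.~\eqref{geo} also gives $r'/r\le\frac65H_T$. There $(r^2|Y|)'\le-\frac15H_Tr^2|Y|+C$, so $r^2|Y|$ is bounded uniformly in $n$.

Thus the state $X_n(\ell_n)$ of the star lies within $O(R_n^{-2})$ of a point $\hat X_n\in\mathcal W^u$ with the same $\Phi$. Pass to a subsequence along which $\hat X_n$ converges, and let $X(s)$ be the nonconstant solution of \eqref{planar} starting at the limit.

\emph{(3) The wall.} As long as $H>0$ along $X$, the stars obey \eqref{planar} up to errors $O(R_n^{-2})$, by \eqref{geo} and \eqref{budget}. By Gronwall's lemma, $X_n(\ell_n+s)$ stays within $O(R_n^{-2})$ of the planar trajectory from $\hat X_n$.

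In fact $H>0$ along $X$ for all $s$. Suppose $s_0$ were its first zero. By \eqref{budget}, the integral of $|P_n|^2$ over $[\ell_n+s,\infty)$ would be arbitrarily small for $s$ just below $s_0$ and $n$ large. Since $P_n'=\nabla V-\theta P_n$ with $\theta$ bounded, this forces $P=\nabla V=0$ at $s_0$. Then $X(s_0)$ is an equilibrium, which is impossible.

The proof of Lemma \ref{l1}(a) now shows that $X(s)\to(\pm F,0,0)$. Lemma \ref{l1}(b), applied to the stars, shows that the sign is $+$ and that the convergence is exponential. So $X$ lies in $\mathcal W^s$. Fix $s_1$ so large that Lemma \ref{l1}(b) applies from $\bar\ell_n=\ell_n+s_1$ onwards, in a small ball about $F$, for all large $n$.

\emph{(4) The exterior.} From now on take $W=W_F$, and let $Y_n,Z_n$ be the values of $Y,Z$ at $\bar\ell_n$. Then $Z_n\to0$, because $X(s_1)\in\mathcal W^s$.

On $[\bar\ell_n,\infty)$ the function $H+W$ is nonnegative and integrable, and $Z\to0$. Integrating \eqref{Z} from infinity gives $Z\ge0$. Therefore
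\[
Z'\le-\frac\delta\theta|H'|,\qquad 0\le Z\le Z_n .
\]
Wherever $rH\le1$, Eq.~\eqref{aux} gives $\delta/\theta\ge1-\sqrt3/2>1/8$. On $[\bar\ell_n,\bar\ell_n+R_n]$ we have $r\le C_1R_n$, by \eqref{geo} and \eqref{decay}. On the same interval $H$ falls from a value bounded away from zero to $O(e^{-\gamma R_n})$. Keeping only the part where $H\le1/(C_1R_n)$, we obtain
\begin{equation}\label{Zlow}
Z_n\ge c/R_n .
\end{equation}

Near $F$ the matrix in \eqref{Y} is positive definite, and $\delta\le2/R_n$. So $|Y|'\ge c|Y|-C(R_n^{-1}+Z_n)$. Since $Y$ is bounded on the half-line,
\begin{equation}\label{Yup}
|Y_n|\le C(R_n^{-1}+Z_n)\le CZ_n .
\end{equation}

\emph{(5) The contradiction.} Let $\mathcal U$ be the image, under the time-$s_1$ flow of \eqref{planar}, of a neighbourhood of $X(0)$ in $\mathcal W^u$. On this analytic surface, $Z=H-W_F(\Phi)$ is an analytic function that vanishes at $X(s_1)$. Since $\omega=0$ on $\mathcal U$,
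\[
dZ=-\tfrac\kappa2\,Y\cdot d\Phi\quad\text{on }\mathcal U .
\]
The images of $\hat X_n$ lie in $\mathcal U$, converge to $X(s_1)$, and are within $O(R_n^{-2})$ of $X_n(\bar\ell_n)$. By \eqref{Zlow} and \eqref{Yup}, at these points $Z\ge Z_n/2$ and $|dZ|\le CZ_n$ for large $n$. Fact (B) gives $Z_n^\nu\le CZ_n$ with $\nu<1$. This is impossible, since $0<Z_n\to0$.

So the set of central values is closed. It lies in $Q$, and hence is compact.

\step{9}{The masses}
By compactness, it suffices to show that $M$ is locally constant on the set of central values of stars. Use $r$ as the variable and put $N=1-2m/r$. The field equations become
\begin{equation}\label{area}
m_r=\frac\kappa2r^2\Big(\frac N2|\Phi_r|^2+V\Big),\qquad
N\Phi_{rr}+\frac{1+N-\kappa r^2V}{r}\,\Phi_r=\nabla V .
\end{equation}
Fix a star and a large radius $r_1$. For nearby $\Phi_0$, the regular solution on $[0,r_1]$ depends analytically on $\Phi_0$. Indeed, $E>0$ there, so the contraction of Step 1, taken without cutoffs, is analytic.

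On $[r_1,\infty)$ we solve \eqref{area} with the same values of $\Phi$ and $m$ at $r_1$, allowing $\Phi_r$ to jump. We seek $\Phi-F$ in the space $C^2$ with weight $e^{\gamma_1(r-r_1)}$, for a small $\gamma_1>0$. The first equation is linear in $m$. It determines a bounded $m$ that depends analytically on $\Phi$ and $m(r_1)$.

The second equation then defines an analytic map into $C^0$ with the same weight. Its linearization at the star differs from $\partial_r^2-\nabla^2V(F)$ by an operator whose norm tends to zero as $r_1\to\infty$. With Dirichlet data at $r_1$, the operator $\partial_r^2-\nabla^2V(F)$ is invertible, with a bound independent of $r_1$. So the implicit function theorem gives a locally unique exterior solution, analytic in $\Phi_0$. Hence $\mathcal M(\Phi_0)=m(\infty)$ is analytic.

Let $h=\exp\big(-\frac\kappa2\int_r^\infty s|\Phi_r(s)|^2ds\big)$ be the usual integrating factor \cite{HS}. The second equation in \eqref{area} is equivalent to $(hr^2N\Phi_r)_r=hr^2\nabla V$. Let a dot denote a variation of $\Phi_0$. Varying the first equation gives, on each side of $r_1$,
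\[
(h\dot m)_r=\frac\kappa2\big(hr^2N\,\Phi_r\cdot\dot\Phi\big)_r .
\]
Integrating,
\[
\dot{\mathcal M}=\frac\kappa2\,(hr^2N)(r_1)\,\big[\Phi_r(r_1-0)-\Phi_r(r_1+0)\big]\cdot\dot\Phi(r_1).
\]

By the uniform decay \eqref{decay}, stars with nearby central values are close to the fixed star in the weighted norm, if $\gamma_1$ is small enough. So they belong to the family just constructed, and for them the jump vanishes. They are therefore critical points of $\mathcal M$. By (B), all critical points close enough to the fixed one have the same value of $\mathcal M$. This completes the proof of Theorem \ref{t1}.

\section{Discussion and conclusions}

We have determined the size of the spectrum of the gauge condensate stars. Fix a potential with $\mu^2>0$ and $D>0$, and let $k_{\max}(\kappa)$ be the largest node number that occurs. For small $\kappa$, Theorems \ref{t1} and \ref{t2} give
\[
\big\lfloor c_0\kappa^{-1/2}\big\rfloor\le k_{\max}(\kappa)+1\le\frac{5}{\lambda_1\mu^3}\sqrt{\frac D3}\;\kappa^{-1/2}.
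\]
For every $\kappa>0$ there are only finitely many masses, and for large $\kappa$ there are no stars. The physical reason is visible in \eqref{budget} and \eqref{cost}. The anti-de Sitter-like core supplies a finite amount of $H$, and each node uses up a fixed part of it.

Theorem \ref{t3} applies to the data of Ref.~\cite{DMM}, namely $\kappa=1/2$, $\lambda_1=0.1$, $\lambda_2=1$, $\phi_0=1$, $\chi_0=\sqrt{0.6}$. It proves that a nodeless star exists for these data, together with a star for every $k\ge1$. For the potential \eqref{V} it also covers the data $\lambda_1=0.15$, $\lambda_2=1.1$, $\phi_0=1$, $\chi_0=0.7$ tried in Ref.~\cite{higher}. This infinite sequence is consistent with Theorem \ref{t1}, because the Lagrangian changes along it. By \eqref{eig}, the mass $\mu$ of the field $\chi$ tends to zero as $k\to\infty$.

Several questions are left open. We have not proved uniqueness for a given $k$, so we do not certify the digits reported in Ref.~\cite{DMM}. We have proved that the set of masses is finite, but not that the set of stars is. We also do not know whether $\sqrt\kappa\,k_{\max}$ has a limit as $\kappa\to0$. Finally, dynamical stability is not treated here. The scaling argument of Ref.~\cite{HS} and the one-field results of Refs.~\cite{NS,AGS} suggest that these stars are unstable.

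\end{document}
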